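\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MPi}{\mathrm{M}\Pi}
\newcommand{\Pe}{\mathcal{P}erm}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Mag}{\mathcal{M}ag}
\newcommand{\Comtri}{\mathcal{C}om\mathcal{T}rias}
\newcommand{\Postlie}{\mathcal{P}ost\mathcal{L}ie}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\zero}{\hat{0}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Pointed partitions of type $A$ and $B$ \\ and rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

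\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chapoton and Vallette on the
  characteristic polynomials and the homology of the pointed partition
  posets of type $A$ and $B$, and of its multi-pointed analogue. Each
  covering relation is labelled by the block which loses its point,
  and the falling chains are counted by one determinant. The
  Koszulness of $\Pe$ and $\Comtri$ over $\ZZ$ follows.
\end{abstract}

\section*{Introduction}

Pointed and multi-pointed partition posets were attached by
B.~Vallette \cite{Val} to the operads $\Pe$ and $\Comtri$.
F.~Chapoton and B.~Vallette studied them in \cite{CV}, together with
a pointed poset of type $B$. Their main theorem is the following one.
Consider a Weyl group of type $A$ or $B$, with rank $r$ and Coxeter
number $h$. Its pointed partition poset has characteristic polynomial
$(x-h)^r$ and has $h$ maximal elements, permuted transitively by the
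group. The maximal intervals have characteristic polynomial
$(x-1)(x-h)^{r-1}$ and are Cohen-Macaulay over $\ZZ$.

In \cite{CV}, the polynomials are obtained family by family, through
nested inductions resting on Abel identities and, for multi-pointed
partitions, on hypergeometric summations. The Cohen-Macaulay property
is treated separately, by a case analysis of semi-modularity. The
action of $\Sy_n$ on the homology in type $A$ is then found by Koszul
duality and the description of the pre-Lie operad in \cite{CL}.

Here these three questions are settled by one observation. When two
pointed blocks merge, one of them loses its point. Taking this block
as the label gives an EL-labelling of the dual poset, in all types at
once (Proposition~\ref{dualEL}). In type $A$, its falling chains are
exactly the rooted forests. Every characteristic polynomial of
\cite{CV} then comes from the eigenvalues of one matrix
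(Lemma~\ref{count}), and the $\Sy_n$-module of rooted trees appears
without any operad. No summation identity and no classification of
the intervals is needed. In type $B$, the labelling also replaces a
semi-modularity lemma which does not hold (Remark~\ref{notsemi}).
The incidence Hopf algebra and the extended poset of \cite{CV} are not
discussed.

\medskip

The closest earlier work is that of R.~S.~Gonz\'alez D'Le\'on,
J.~Hallam and Y.~A.~Quiceno \cite{GHQ}, who found EL-labellings of
the pointed partition poset of type $A$ and of its dual. Their labels
are built from the minima of the two merging blocks, and lead to
pointed Lyndon forests. The minimum of the losing block occurs in a
labelling proposed in \cite{BDH}, which is shown in \cite{GHQ} not to
be an EL-labelling. The link with rooted forests is itself well
known. They were related to M\"obius functions and Abel polynomials
by B.~Sagan \cite{Sagan}, and F.~Chapoton \cite{Cha} proved that
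Pitman's poset of forests is homotopy equivalent to the pointed poset
of type $A$. For weighted partitions, cycles indexed by rooted trees
are used in \cite{GW} and a map from saturated chains to forests in
\cite{GH}. We use both ideas.

\subsection*{Conventions}

We keep the notations of \cite{CV}, which is always cited in its
arXiv version of October 2004. Thus $[n]=\{1,\dots,n\}$, and $\kk$
stands for $\ZZ$ or a field. A finite ranked poset $\Pi$ of rank $r$
has characteristic polynomial
$\sum_{\pi}\mu(\zero,\pi)\,x^{r-\rk(\pi)}$. Its homology $H_*(\Pi)$
is that of the complex freely spanned over $\kk$, in degree $l$, by
the chains $\zero=\pi_0<\dots<\pi_l$ with $\pi_l$ maximal. The
differential is the alternating sum of the omissions of
$\pi_1,\dots,\pi_{l-1}$. A bounded ranked poset is
\emph{Cohen-Macaulay} if each of its intervals has homology in top
degree only.

An \emph{EL-labelling} labels the covering relations by elements of a
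poset, in such a way that each interval has exactly one maximal chain
with increasing labels, and that this chain precedes all the others
lexicographically. A chain without ascent is \emph{falling}. We use
the following standard facts \cite{Bj,BW83}, \cite[Section~5]{BW96}.
A bounded ranked poset of rank $r$ with an EL-labelling is
CL-shellable and Cohen-Macaulay over $\kk$. Its M\"obius number is
$(-1)^r$ times the number of falling maximal chains. A cycle of top
degree is determined by its coefficients on these chains, and these
coefficients can be chosen freely. Note that an interval and its dual
have the same homology and the same M\"obius number.

\section{Pointed partition posets}

This section contains the whole proof of the main theorem.

\subsection{Definitions}

\subsubsection{Type $A$}

\begin{definition}[Pointed partition]
  The elements of $\Pi^A_n$ are the partitions of $[n]$ in which every
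  block has one \emph{pointed} element. One has $\pi\leq\nu$ when
  $\pi$ refines $\nu$ and every element pointed in $\nu$ is pointed
  in $\pi$.
\end{definition}

The $n$ ways of pointing a single block give the maximal elements,
and $\Sy_n$ permutes them transitively. For $1\leq i\leq n$, let
$\Pi^A_{n,i}$ be the order ideal where $1,\dots,i$ are pointed. Then
$\Pi^A_{n,1}$ is a maximal interval.

\subsubsection{Type $B$}

Consider the partitions of $\{\pm1,\dots,\pm n\}$ which are stable
under negation and have at most one block equal to its opposite, the
\emph{zero block}.

\begin{definition}[Pointed partition of type $B$ or $\beta$]
  An element of $\Pi^B_n$ is such a partition with one pointed element
  in every block, two distinct opposite blocks being pointed at
  opposite elements. The elements of $\Pi^\beta_n$ are defined in the
  same way, except that the zero block is not pointed. Both sets are
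  ordered by the same rule as $\Pi^A_n$.
\end{definition}

The poset $\Pi^B_n$ has $2n$ maximal elements, on which the signed
permutations act transitively. Let $\Pi^{B'}_n$ be the maximal
interval where $1$ is pointed. For $0\leq i\leq n$, let $\Pi^B_{n,i}$
be the order ideal where $\pm1,\dots,\pm i$ are all pointed, so that
$\Pi^B_{n,0}=\Pi^B_n$.

\subsection{Sorted chains and forests}

We treat the types $A$, $B$ and $\beta$ together. In type $A$, a
\emph{part} is a block. In types $B$ and $\beta$, the absolute values
of a pair of distinct opposite blocks form a \emph{part}. There is
also a \emph{zero part}, made of $0$ and of the absolute values of
the zero block, if there is one. The \emph{leader} of a part is the
absolute value of its pointed elements, or $0$ if it has none. By the
definition of the order,
\begin{equation}
  \label{leaders}
  \text{if $\pi\leq\nu$, every leader of $\nu$ is a leader of $\pi$.}
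\end{equation}

Given $\pi\leq\nu$, call a part of $\pi$ \emph{doomed} if its leader
is not a leader of $\nu$. If no part is doomed, then $\pi=\nu$. If
exactly one is, then $\nu$ arises by uniting it with another part. In
this case, we call $\pi<\nu$ a \emph{merge}, the doomed part its
\emph{loser} and the other part its \emph{winner}.

The \emph{weight} of a part $X$ is $\sum_{a\in X}2^{-a}$. Distinct
sets have distinct weights, a set is heavier than its proper subsets,
and a set containing $0$ is heavier than any set which does not.

\begin{lemma}
  \label{cut}
  Let $\pi<\nu$ and let $D$ be the lightest doomed part. There is
  exactly one $\nu'\geq\pi$ such that $\nu'<\nu$ is a merge with
  loser $D$.
\end{lemma}
\begin{proof}
  If $D$ is the zero part, it is the only doomed part, and
  $\nu'=\pi$. Otherwise, let $C$ be the part of $\nu$ containing $D$.
  By \eqref{leaders}, the leader of $C$ lies in $C\setminus D$. Cut
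  $C$ into $D$, with the blocks and pointed elements it has in $\pi$,
  and $C\setminus D$, with those induced by $\nu$. This gives a
  suitable $\nu'$. There is no other choice: the structure on $D$ is
  forced by $\pi\leq\nu'$, and the structure on the other parts,
  which keep their leaders, is forced by $\nu'\leq\nu$.
\end{proof}

In particular, the covering relations are the merges, and the posets
are ranked.

\begin{proposition}
  \label{dualEL}
  Labelling each merge by the weight of its loser gives an
  EL-labelling of the dual of every interval.
\end{proposition}
\begin{proof}
  Read the chains of $[\pi,\nu]$ downwards. By Lemma~\ref{cut}, there
  is a unique maximal chain $\gamma$ whose losers are the doomed
  parts, from the lightest to the heaviest. It is increasing.

  The loser of any merge in $[\pi,\nu]$ contains a doomed part, namely
  the part of $\pi$ with the same leader. So, by Lemma~\ref{cut}, the
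  first step of $\gamma$ has a strictly smaller label than any other
  first step. The same holds at the following steps, hence $\gamma$
  is lexicographically first.

  In an increasing chain, every loser is a part of $\pi$. Otherwise
  it would be cut further down, which would produce a lighter loser.
  The losers are therefore the doomed parts in increasing order, and
  the chain is $\gamma$.
\end{proof}

From now on, chains are read upwards. Call a saturated chain starting
at $\zero$ \emph{sorted} if its losers get heavier at each step. The
sorted chains ending at $\pi$ are the falling maximal chains of the
dual of $[\zero,\pi]$. Hence an order ideal of rank $r$ has
characteristic polynomial
\begin{equation}
  \label{chi}
  \sum_{\gamma}(-1)^{|\gamma|}\,x^{r-|\gamma|},
\end{equation}
where $\gamma$ runs over the sorted chains in the ideal and
$|\gamma|$ is the number of merges.

Let us record a merge by an arrow $a\to b$, from the leader of the
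loser to the leader of the winner. In type $B$, we only consider here
partitions without a zero block. The number of merges available for
two given leaders $a$ and $b$ does not depend on the partition. Let
$G$ be the directed graph with one arrow for each of them:
\begin{itemize}
\item in type $A$, there is one arrow $a\to b$ for all $a\neq b$ in
  $[n]$;
\item in type $B$, there are two, since the block of $a$ can join the
  block of $b$ or that of $-b$;
\item in type $\beta$, there are the same two arrows, and also one
  arrow $a\to0$.
\end{itemize}
A \emph{forest} is a set of arrows which has no cycle and contains at
most one arrow out of each vertex. Its \emph{roots} are the vertices
with no outgoing arrow.

\begin{proposition}
  \label{forests}
  Taking the set of arrows is a bijection from the sorted chains
  (without a zero block, in type $B$) to the forests of $G$. The roots
  are the leaders of the last partition of the chain.
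\end{proposition}
\begin{proof}
  A leader loses at most once, and only after all its wins. So a
  saturated chain starting at $\zero$ amounts to a forest together
  with an ordering of its arrows, in which the arrows into each vertex
  precede the arrow out of it. Whatever the ordering, the loser at the
  arrow out of $a$ is the set $F_a$ made of $a$ and its descendants.
  Hence only the ordering by increasing weight of $F_a$ can be sorted.
  It is admissible, because $F_a\subsetneq F_b$ for each arrow
  $a\to b$ of the forest.
\end{proof}

For instance, the four maximal chains of $\Pi^A_{3,1}$ have the losers
$(\{2\},\{3\})$, $(\{3\},\{2\})$, $(\{2\},\{2,3\})$ and
$(\{3\},\{2,3\})$. The last three are sorted, and give the three
trees with root $1$.

\subsection{Characteristic polynomials}

It remains to count forests. This is done once for all types in
Lemma~\ref{count} below.

\subsubsection{Characteristic polynomials in type $A$}

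\begin{theorem}
  The posets $\Pi^A_n$ and $\Pi^A_{n,i}$, for $1\leq i\leq n$, have
  the characteristic polynomials
  \begin{equation}
    \chi^A_n=(x-n)^{n-1}
    \quad\text{and}\quad
    \chi^A_{n,i}=(x-i)(x-n)^{n-1-i}.
  \end{equation}
\end{theorem}
\begin{proof}
  The case $i=n$ is trivial. The ideal $\Pi^A_{n,i}$ has rank $n-i$,
  and its sorted chains are the forests whose arrows all start in
  $V=[n]\setminus[i]$. Apply \eqref{chi} and Lemma~\ref{count} with
  $(k,p,q,s)=(n-i,1,0,i)$. For $i=0$, the same count gives
  $x\chi^A_n$, since $\Pi^A_n$ has rank $n-1$.
\end{proof}

\begin{lemma}
  \label{count}
  Let $V$ be a totally ordered set of $k\geq1$ vertices of a directed
  graph. Suppose that the arrows out of each vertex of $V$ are $p$
  arrows to each other vertex of $V$, $q$ further arrows to each
  smaller vertex of $V$, and a total of $s$ arrows to vertices outside
  $V$. Then
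  \begin{equation}
    \sum_F(-1)^{|F|}x^{k-|F|}=(x-s)\prod_{j=1}^{k-1}(x-s-pk-qj),
  \end{equation}
  where $F$ runs over the forests whose arrows all start in $V$.
\end{lemma}
\begin{proof}
  We first recall the usual proof of the directed matrix-tree theorem
  \cite{Tutte}. Let $(e_a)_{a\in V}$ be the unit row vectors, and put
  $e_b=0$ for $b\notin V$. Let $L$ be the matrix whose row $a$ is the
  sum of the $e_a-e_b$ over the arrows $a\to b$. Expand $\det(xI-L)$
  by linearity, choosing in each row either $xe_a$ or one arrow. If
  the chosen arrows contain a cycle, the rows are dependent. If they
  form a forest $F$, the matrix is triangular after reordering $V$,
  with determinant $(-1)^{|F|}x^{k-|F|}$. So the sum is $\det(xI-L)$.

  Now $L=(s+pk)I-pJ+qN$, where all entries of $J$ are $1$, and $N$ is
  triangular with diagonal $0,1,\dots,k-1$ and zero row sums. The
  constant column vector is an eigenvector of $L$ with eigenvalue $s$.
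  On the quotient by this vector, $J$ vanishes and $N$ has the
  eigenvalues $1,\dots,k-1$.
\end{proof}

\subsubsection{Characteristic polynomials in type $B$}

\begin{theorem}
  The posets $\Pi^B_{n,i}$, for $0\leq i\leq n$, and $\Pi^{B'}_n$ have
  the characteristic polynomials
  \begin{equation}
    \chi^B_{n,i}=(x-2n)^{n-i}
    \quad\text{and}\quad
    \chi^{B'}_n=(x-1)(x-2n)^{n-1}.
  \end{equation}
\end{theorem}
\begin{proof}
  Call \emph{zero merge} a merge lost by the zero part. It is given by
  the choice of the winner and of a sign for the new pointed element.
  Appending a zero merge to a sorted chain gives a sorted chain. In a
  sorted chain, a zero merge can only be followed by zero merges. As
  the zero block is created by a zero merge, a sorted chain either has
  no zero block or ends with a zero merge.

  The ideal $\Pi^B_{n,i}$ has rank $n-i$, and we may assume $i<n$. Its
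  sorted chains without a zero block are counted by Lemma~\ref{count},
  with $(k,p,q,s)=(n-i,2,0,2i)$. A sorted chain $\gamma$ can be
  extended inside the ideal by $2(n-i-|\gamma|)$ zero merges. Hence
  \eqref{chi} reads
  \begin{equation}
    \chi^B_{n,i}=(x-2i)(x-2n)^{n-1-i}-2\,\frac{d}{dx}\chi^B_{n,i}.
  \end{equation}
  The polynomial $(x-2n)^{n-i}$ solves this equation. It is the only
  one, because $1+2\frac{d}{dx}$ is injective on polynomials.

  A sorted chain of $\Pi^{B'}_n$ can leave $\Pi^B_{n,1}$ only by the
  zero merge whose new pointed element is $1$. It must then stop,
  since $1$ would not stay pointed after another zero merge. Each
  sorted chain of $\Pi^B_{n,1}$ has one such extension. As the ranks
  are $n$ and $n-1$, we get
  $\chi^{B'}_n=x\chi^B_{n,1}-\chi^B_{n,1}$.
\end{proof}

\subsubsection{Characteristic polynomials in type $\beta$}

\begin{theorem}
  The poset $\Pi^\beta_n$ has the characteristic polynomial
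  $(x-1)(x-2n-1)^{n-1}$.
\end{theorem}
\begin{proof}
  Apply \eqref{chi}, Proposition~\ref{forests} and Lemma~\ref{count}
  with $V=[n]$ and $(k,p,q,s)=(n,2,0,1)$.
\end{proof}

\subsection{Homology}

Proposition~\ref{dualEL} gives at once the remaining assertion of the
main theorem.

\begin{theorem}
  \label{CM}
  All intervals of $\Pi^A_n$, $\Pi^B_n$ and $\Pi^\beta_n$ are
  Cohen-Macaulay over $\kk$.
\end{theorem}

\begin{remark}
  \label{notsemi}
  In type $B$, this is deduced in \cite{CV} from total
  semi-modularity. However, $\Pi^{B'}_3$ is not semi-modular. Consider
  the atom with blocks $\pm\{2,3\}$ pointed at $\pm2$, and the atom
  with blocks $\pm\{-2,3\}$ pointed at $\pm3$. A common upper bound
  has a zero block containing $\pm2$ and $\pm3$. Its pointed element
  is pointed in both atoms, so it is $1$ or $-1$. This upper bound
  therefore has rank $3$.
\end{remark}

Let $\RT(n)$ be the free $\kk$-module on the rooted trees with vertex
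set $[n]$. As a permutation module of $\Sy_n$, it is isomorphic to
its dual.

\begin{theorem}
  The homology of $\Pi^A_n$ vanishes outside degree $n-1$, and
  $H_{n-1}(\Pi^A_n)\cong\RT(n)^*\otimes\sgn$ as $\Sy_n$-modules.
\end{theorem}
\begin{proof}
  The complex of $\Pi^A_n$ is the direct sum of those of the maximal
  intervals, so the vanishing follows from Theorem~\ref{CM}.

  Let $T$ be a rooted tree and let $a=(a_1,\dots,a_n)$ be a
  permutation of $[n]$ ending with the root. Insert the arrows of $T$
  out of $a_1,\dots,a_{n-1}$ one at a time. The components of the
  successive forests, pointed at their roots, form a maximal chain
  $\gamma(T,a)$. Put
  \begin{equation}
    \rho_T=\sum_a\sgn(a)\,\gamma(T,a).
  \end{equation}
  This is a cycle: once the element of rank $j$ is omitted, the terms
  cancel under the exchange of $a_j$ and $a_{j+1}$. Moreover
  $\sigma\rho_T=\sgn(\sigma)\rho_{\sigma T}$ for $\sigma\in\Sy_n$. It
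  is thus enough to show that the $\rho_T$ form a basis.

  The $j$-th merge of $\gamma(T,a)$ is recorded by an arrow from $a_j$
  to one of its ancestors in $T$. So if the sorted chain of a tree $S$
  occurs in $\rho_T$, the ancestor relation of $S$ is contained in
  that of $T$. The sorted chain of $T$ itself occurs exactly once. The
  matrix of the coefficients of the $\rho_T$ on the sorted maximal
  chains is therefore triangular with diagonal entries $\pm1$.
\end{proof}

To pass to operads, we use the same general criterion as \cite{CV}.
By \cite[Theorem~9 and Section~4]{Val}, a binary quadratic basic-set
operad $\mathcal P$ is Koszul over $\kk$ if and only if the maximal
intervals of its partition posets are Cohen-Macaulay over $\kk$. The
top homology of the $n$-th poset is then
$\mathcal P^!(n)^*\otimes\sgn$. This applies to $\Pe$ and $\Comtri$,
whose posets are, up to duality, $\Pi^A_n$ and the poset $\MPi^A_n$
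of the next section. Theorem~\ref{CM} thus gives

\begin{theorem}
  The operad $\Pe$ is Koszul over $\ZZ$ and over every field.
\end{theorem}

\section{Multi-pointed partition posets}

The same argument applies here, once a leader is chosen in each block.

\subsection{Type $A$}

\begin{definition}[Multi-pointed partition]
  The elements of $\MPi^A_n$ are the partitions of $[n]$ in which
  every block has a non-empty \emph{pointed subset}. One has
  $\pi\leq\nu$ when $\pi$ refines $\nu$ and each pointed subset of
  $\nu$ is a union of pointed subsets of $\pi$.
\end{definition}

This is the order generated, as in \cite{CV}, by uniting two blocks
and keeping one of their pointed subsets or both.

The parts are the blocks, and the \emph{leader} of a block is its
smallest pointed element. Then \eqref{leaders} holds. So does
Lemma~\ref{cut}, with the same proof. Indeed the pointed subset of $C$
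meets $D$ either in the pointed subset of $D$ or not at all, and the
pointed elements of a winner always stay pointed. Hence
Proposition~\ref{dualEL} and Formula~\eqref{chi} hold for $\MPi^A_n$.

Proposition~\ref{forests} also holds with the same proof, for the
following graph $G$. For all $a\neq b$ there is a \emph{plain} arrow
$a\to b$, for the merge which keeps only the pointed subset of the
winner. For $a>b$ there is also a \emph{union} arrow $a\to b$, for the
merge which keeps both.

\subsection{Characteristic polynomials in type $A$}

For $1\leq i\leq n$, let $\MPi^A_{n,i}$ be the order ideal where
$1,\dots,i$ are pointed. Let $\MPi^{A'}_{n,i}$ be the maximal interval
where $[i]$ is a union of pointed subsets. All these posets have rank
$n-1$. Write $\br{m}=(x-1)(x-2)\cdots(x-m)$.

\begin{theorem}
  The posets $\MPi^A_n$, $\MPi^A_{n,i}$ and $\MPi^{A'}_{n,i}$ have the
  characteristic polynomials
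  \begin{equation}
    \frac{\br{2n-1}}{\br{n}},\qquad
    (x-2i)\frac{\br{i-1}\br{2n-1}}{\br{n+i}}
    \qquad\text{and}\qquad
    \frac{\br{i}\br{2n-i-1}}{\br{n}}.
  \end{equation}
\end{theorem}
\begin{proof}
  By \eqref{chi}, each polynomial multiplied by $x$ is the sum of
  $(-1)^{|F|}x^{n-|F|}$ over the relevant forests. For $\MPi^A_n$,
  apply Lemma~\ref{count} with $(k,p,q,s)=(n,1,1,0)$.

  As long as $1,\dots,i$ are pointed, a block meets $[i]$ if and only
  if its leader lies in $[i]$. So a chain stays in $\MPi^A_{n,i}$ if
  and only if it has no plain arrow starting in $[i]$. It stays in
  $\MPi^{A'}_{n,i}$ if and only if, in addition, it has no union arrow
  from $V=[n]\setminus[i]$ to $[i]$. In both cases, a vertex
  $a\in[i]$ has $a-1$ allowed arrows. They go to smaller vertices and
  lie on no allowed cycle. Thus $[i]$ contributes the factor
  $x\br{i-1}$. The factor of $V$ is $1$ if $i=n$. Otherwise it is
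  given by Lemma~\ref{count} with $(k,p,q)=(n-i,1,1)$, and with $s=2i$
  and $s=i$ respectively.
\end{proof}

\begin{remark}
  The roots for $\MPi^A_n$ are the sums of the Coxeter number $n$ and
  of the exponents $1,\dots,n-1$, as observed in \cite{CV}. The two
  summands are the eigenvalues contributed by the plain arrows and by
  the union arrows.
\end{remark}

\subsection{Homology of $\MPi^A$}

\begin{theorem}
  All intervals of $\MPi^A_n$ are Cohen-Macaulay over $\kk$, and the
  operad $\Comtri$ is Koszul over $\kk$. The homology of $\MPi^A_n$
  vanishes outside degree $n-1$, where it is
  $(\Lie\circ\Mag)(n)^*\otimes\sgn$.
\end{theorem}
\begin{proof}
  The first assertion follows from Proposition~\ref{dualEL}. The
  others follow from the criterion recalled above, because the Koszul
  dual of $\Comtri$ is the operad $\Postlie$, whose underlying
  $\Sy$-module is the composite $\Lie\circ\Mag$ of the Lie and
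  magmatic operads \cite{Val}.
\end{proof}

\section{Shellability from below}

Proposition~\ref{dualEL} shells the order complexes through the dual
posets, whereas \cite{CV} states CL-shellability for the intervals
themselves. Nothing above depends on this form of the statement, and
we prove it for completeness. In type $A$, the next theorem is due to
\cite{GHQ}. We use labels of the same form, ordered as in \cite{GW},
and add the treatment of signs and of pointed subsets.

\begin{theorem}
  All intervals of $\Pi^A_n$, $\Pi^B_n$ and $\MPi^A_n$ have an
  EL-labelling. In particular, they are CL-shellable.
\end{theorem}
\begin{proof}
  Consider a merge of two parts $X$ and $Y$ of a partition $\tau$,
  with $\min X<\min Y$. Call it \emph{conservative} if $X$ has pointed
  elements and they stay pointed. Call it \emph{negative} if it gives
  the zero block a new pointed element which is negative. Its label is
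  $(a,b,u)$, where $a=\min X$, and $b=\min Y$, increased by $\frac12$
  for a negative merge. Put $u=+\infty$ for a conservative merge. For
  the other merges, put $u=\sgn(z)\rk(\tau)$ if $X$ is the zero part
  and has a pointed element $z$, and $u=0$ otherwise. Declare
  $(a,b,u)\leq(a',b',u')$ if $a<a'$, or if $a=a'$, $b\leq b'$ and
  $u\leq u'$. For two consecutive merges with the same $a$, one has
  $u\leq u'$ if and only if
  \begin{equation}
    \label{rule}
    \text{the second is conservative, or the first is neither
      conservative nor negative.}
  \end{equation}

  Take an increasing maximal chain of $[\pi,\nu]$. Let $C$ be a part
  of $\nu$ made of the parts $C_0,\dots,C_m$ of $\pi$, listed by
  increasing minima, with $m\geq1$. The last merge inside $C$ has
  $a=\min C$, hence so do all merges inside $C$. The parts of $\nu$
  are therefore built in the order of their minima, and $C$ is built
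  by adding $C_1,\dots,C_m$ to $C_0$ in this order. Let $C_j$ be the
  first of $C_0,\dots,C_m$ with an element pointed in $\nu$. For the
  chain to stay below $\nu$, the steps after the $j$-th must be
  conservative, and the $j$-th (if $j\geq1$) must not be. These steps
  are determined by $\nu$. By \eqref{rule}, the earlier steps are
  neither conservative nor negative. This determines them too, since
  $\nu$ dictates the signs inside a non-zero part. Conversely, the
  chain so described lies in $[\pi,\nu]$ and is increasing.

  It remains to see that its first merge, of $C_0$ with $C_1$ say, has
  a smaller label than any other first merge in $[\pi,\nu]$. Another
  merge either has a larger $a$, or unites $C_0$ with some $C_l$. In
  the second case its $u$ is at least as large: if $j=0$ both merges
  are conservative, and if $j\geq1$ ours has the only possible finite
  value. If $l\geq2$, it has a larger $b$. If $l=1$, then $j\geq2$ and
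  the other merge is conservative or negative, so it has a larger $u$
  or a larger $b$.
\end{proof}

\end{document}
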